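\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\operatorname{w}}
\newcommand{\nw}{\operatorname{nw}}
\newcommand{\RR}{\operatorname{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\bcal}{\mathcal B}
\newcommand{\ncal}{\mathcal N}

\title{Cohen reals make a space have large weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In section \ref{sc:parity} we refine the topology of a dense subset of the
Cantor set, using only the parity of the first place where two points differ.
In section \ref{sc:examples} we apply this to $\kappa>\omega$ Cohen reals and
obtain a short proof of a theorem of Juh\'asz, Soukup and Szentmikl\'ossy: a
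c.c.c.\ poset of size $\kappa$ adds a 0-dimensional first countable space $X$ of
size $\kappa$ which has an irreducible base, becomes $\sigma$-discrete in one
further c.c.c.\ extension, and becomes $\sigma$-second countable in another.
Hence $\w(X)=\nw(X)=\kappa$, although $\RR(X^\omega)=\omega$.
\end{abstract}

\maketitle

\section{Introduction}

An uncountable weakly separated subspace of $X^\omega$ prevents $X$ from having
a countable network. Tka\v cenko \cite{Tk} asked whether, for regular spaces,
this is the only obstacle. Consistent counterexamples appear in \cite{HJ},
\cite{Ci} and \cite{To}; see \cite{HK} for a more recent related example.
The main theorem of Juh\'asz, Soukup and Szentmikl\'ossy
\cite[theorem 3.5]{JSS1} gives first countable counterexamples of every
uncountable size $\kappa$. Their space has an irreducible base, one c.c.c.\
poset splits it into countably many discrete subspaces, and another splits it
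into countably many second countable ones.

The proof in \cite{JSS1}, which is the only proof of the full statement known to
us, forces with finite approximations of a base. A condition has to record all
inclusions and all instances of disjointness between the basic sets, and most of
the work goes into an amalgamation lemma which preserves these data by adding
auxiliary points. The same conditions and the same lemma are used in
\cite{JSS2}.

Here the topology is given by a formula, and only the points are generic. In
section \ref{sc:parity} we define it and verify its properties in ZFC. In section
\ref{sc:examples} we prove the theorem (theorem \ref{tm:main}) with ordinary
Cohen forcing as the first poset. The other two posets are handled by a single
argument, in which amalgamation amounts to appending one bit to finitely many
binary sequences. We also note that two other choices of the points give spaces
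with the cardinal invariants of the ZFC example and of the CH example in
\cite{JSS1}. These are not needed for theorem \ref{tm:main}.

The ingredients have the following sources. Our topology is of the familiar
``butterfly'' kind: a neighbourhood of $x$ is a metric neighbourhood from which a
sequence of clopen sets converging to $x$ has been removed. Such refinements
were used to get irreducible bases in \cite[theorems 3.1 and 3.3]{JSS1} and, in a
tree form close to ours, in \cite[theorem 4.1]{JSS2}. Their connection with
homogeneous sets of a colouring appears in the proof of
\cite[theorem 3.4]{JSS1}. The parity colouring is a basic object of continuous
Ramsey theory, see \cite{GGK}. Forcing a partition into homogeneous sets with
finite conditions is a method of \cite{ARS}. Colourings for which both colours
yield c.c.c.\ posets go back to Galvin \cite{Ga} and, in Cohen extensions, to
Fleissner \cite{Fl}; compare also \cite{Ge}. Lemma \ref{lm:ccc} is an argument of
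that type. Our contribution is the observation that these ingredients together
can replace the generic construction of a base.

For the $\Delta$-system lemma and the basic facts about forcing we refer to
\cite{Ku}. No result of the other papers mentioned above is used in the proofs.

\section{A topology with an irreducible base}\label{sc:parity}

As usual, $\w$, $\nw$ and $\chi$ denote weight, net weight and character. A space
is \emph{$\sigma$-discrete} (\emph{$\sigma$-second countable}) if it is the union
of countably many discrete (second countable) subspaces. The next two notions
come from \cite{Tk} and \cite{JSS1}, respectively.

\begin{definition}
A space $Y$ is \emph{weakly separated} if its points have neighbourhoods $f(y)$
such that $y\in f(z)$ and $z\in f(y)$ together imply $y=z$. The supremum of the
cardinalities of the weakly separated subspaces of $X$ is denoted by $\RR(X)$.
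\end{definition}

Discrete spaces are weakly separated. If $\ncal$ is a network of a weakly
separated space $Y$ and we choose $N_y\in\ncal$ with $y\in N_y\subset f(y)$, then
$y\mapsto N_y$ is one-to-one. Therefore $\RR(X)\le\nw(X)$ for every space $X$.

\begin{definition}
A base of $X$ is \emph{irreducible} if it can be written as
$\bigcup_{x\in X}\bcal_x$, where each $\bcal_x$ is a neighbourhood base at $x$
and there is no $y\in X$ for which $\bigcup_{x\ne y}\bcal_x$ is a base of $X$.
\end{definition}

For distinct binary sequences $x,y$ of the same length, finite or infinite, put
$\Delta(x,y)=\min\{k:x(k)\ne y(k)\}$. Given $i<2$, a subset $H$ of the Cantor set
$\cantor$ is \emph{$i$-homogeneous} if $\Delta(x,y)\equiv i$ for all distinct
$x,y\in H$. All congruences are modulo $2$.

\begin{definition}
For $X\subset\cantor$, $x\in X$ and $n<\omega$ let
\[
W(x,n)=\{x\}\cup\{y\in X\setminus\{x\}:
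\Delta(x,y)\text{ is odd and }\Delta(x,y)\ge n\}.
\]
The topology generated by these sets is the \emph{parity topology} of $X$.
\end{definition}

\begin{lemma}\label{lm:parity}
Let $X$ be a dense subset of the Cantor set. Then, in the parity topology,
\begin{enumerate}
\item[(i)] $X$ is first countable, 0-dimensional and Hausdorff,
\item[(ii)] $X$ has an irreducible base,
\item[(iii)] every $0$-homogeneous subspace of $X$ is discrete,
\item[(iv)] every $1$-homogeneous subspace of $X$ is second countable.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U(y,m)=\{z\in X:z\rest m=y\rest m\}$. The sets $W(y,m)$ decrease with $m$,
and $y\in W(y,m)\subset U(y,m)$. If $x\ne y$ and $m>\Delta(x,y)$, then
$\Delta(x,z)=\Delta(x,y)$ for every $z\in U(y,m)$. Hence, for such $x,y,m$ and
every $n$,
\begin{equation}\tag{$\dagger$}
U(y,m)\subset W(x,n)\quad\text{or}\quad U(y,m)\cap W(x,n)=\emptyset.
\end{equation}

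(i) By $(\dagger)$, if $y\in W(x,n)$ then $W(y,m)\subset W(x,n)$ for all large
$m$ (for $y=x$ this is trivial). So $\bcal_y=\{W(y,m):m<\omega\}$ is a
neighbourhood base at $y$. If $y\notin W(x,n)$ then $(\dagger)$ shows that
$W(y,m)$ misses $W(x,n)$ for large $m$, so $W(x,n)$ is clopen. The topology
refines the usual one, so it is Hausdorff.

(ii) Suppose that $x\ne y$ and $y\in W(x,n)$. Take an even $m>\Delta(x,y)$ and,
by density, a point $z\in X$ with $\Delta(y,z)=m$. Then $z\in W(x,n)$ by
$(\dagger)$, while $z\notin W(y,0)$. Thus no $B\in\bigcup_{x\ne y}\bcal_x$
satisfies $y\in B\subset W(y,0)$.

(iii) If $H$ is $0$-homogeneous and $x\in H$, then $W(x,0)\cap H=\{x\}$.

(iv) If $H$ is $1$-homogeneous and $x\in H$, then $W(x,n)\cap H=U(x,n)\cap H$,
and there are only countably many sets of the form $U(x,n)$.
\end{proof}

\section{Examples obtained from the parity topology}\label{sc:examples}

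Each space below is a dense subset of $\cantor$ with its parity topology. We
begin with counterparts of \cite[theorems 3.1 and 3.3]{JSS1}, where the spaces
are particular refinements of sets of irrationals instead.

\begin{theorem}
There is a 0-dimensional Hausdorff space $X$ with an irreducible base such that
$|X|=\w(X)=2^\omega$ and $\chi(X)=\nw(X)=\omega$.
\end{theorem}

\begin{proof}
The sequences vanishing at all even places form a $1$-homogeneous set of size
$2^\omega$. Let $X$ be its union with a countable dense set. By lemma
\ref{lm:parity}, $\chi(X)=\nw(X)=\omega$ and $X$ has an irreducible base
$\bigcup_{x\in X}\bcal_x$. Like any base, this includes a base of size $\w(X)$,
which is covered by at most $\w(X)$ of the families $\bcal_x$. None of these
families can be omitted, so $\w(X)=|X|$.
\end{proof}

\begin{theorem}
Under CH there is a 0-dimensional Hausdorff space $X$ with an irreducible base
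such that $|X|=\w(X)=\nw(X)=\omega_1$ and $\chi(X)=\RR(X)=\omega$.
\end{theorem}

\begin{proof}
CH yields a dense Luzin set $X\subset\cantor$, that is, a dense set of size
$\omega_1$ whose nowhere dense subsets are countable. On a somewhere dense set
$\Delta$ takes all sufficiently large values, so every homogeneous subset of $X$
is countable.

Given a network $\ncal$, choose $N_x\in\ncal$ with $x\in N_x\subset W(x,0)$.
Points with the same $N_x$ form a $1$-homogeneous set, so $\ncal$ is uncountable.
If $Y\subset X$ is weakly separated by the neighbourhoods $W(y,n_y)$, then points
with the same finite sequence $y\rest n_y$ form a $0$-homogeneous set, so $Y$ is
countable. Lemma \ref{lm:parity} gives the rest.
\end{proof}

As noted in \cite{JSS1}, a CH example with these cardinal invariants had already
been found by Todor\v cevi\'c \cite{To}.

We now come to \cite[theorem 3.5]{JSS1}. In a generic extension, a space from the
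smaller model carries the topology generated by its old open sets. For a parity
topology this is again the parity topology, since the sets $W(x,n)$ do not
change.

\begin{theorem}\label{tm:main}
Let $\kappa$ be an uncountable cardinal and let $P$ be the poset adding $\kappa$
Cohen reals, which is c.c.c.\ and has cardinality $\kappa$. In $V^P$ there are a
0-dimensional first countable Hausdorff space $X=\langle\kappa,\tau\rangle$ and
c.c.c.\ posets $Q_0$ and $Q_1$ such that
\begin{enumerate}
\item[(a)] in $V^P$, $X$ has an irreducible base,
\item[(b)] in $V^{P*Q_0}$, $X$ is $\sigma$-discrete,
\item[(c)] in $V^{P*Q_1}$, $X$ is $\sigma$-second countable.
\end{enumerate}
Moreover, $\w(X)=\nw(X)=\kappa$ and $\RR(X^\omega)=\omega$ hold in $V^P$.
\end{theorem}

\begin{proof}
We take the conditions in $P$ to be the finite partial functions from $\kappa$ to
${}^{<\omega}2$, with $r\le p$ iff $\dom p\subset\dom r$ and $r(\alpha)$ extends
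$p(\alpha)$ for each $\alpha\in\dom p$. The generic reals $x_\alpha$,
$\alpha<\kappa$, are distinct and form a dense subset $X$ of $\cantor$. Give $X$
the parity topology, and identify $x_\alpha$ with $\alpha$. By lemma
\ref{lm:parity}, $X$ is 0-dimensional, first countable and Hausdorff, and (a)
holds.

In $V^P$, for $i<2$, let $Q_i$ consist of the finite partial functions $q$ from
$\kappa$ to $\omega$ such that $\{x_\alpha:q(\alpha)=k\}$ is $i$-homogeneous for
every $k<\omega$. Order $Q_i$ by reverse inclusion.

\begin{lemma}\label{lm:ccc}
$P*Q_i$ is c.c.c.\ for each $i<2$.
\end{lemma}

\begin{proof}
Every condition has an extension $\langle p,q\rangle$ such that $q$ is (the
canonical name of) a finite function, $\dom q\subset\dom p$, and $p$ is a
one-to-one map into ${}^n2$ for some $n\equiv i$. Indeed, first decide $q$, then
enlarge the domain of $p$, and then lengthen the values of $p$. The \emph{type}
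of such a condition is $\langle n,t\rangle$, where $t=q\circ p^{-1}$ is a partial
function from ${}^n2$ to $\omega$. Since $p$ forces $q\in Q_i$,
\begin{equation}\tag{$*$}
\text{if $s\ne s'$ and $t(s)=t(s')$, then }\Delta(s,s')\equiv i.
\end{equation}

Consider uncountably many conditions of this form. We may assume that the sets
$\dom p$ form a $\Delta$-system. There are countably many types, and countably
many possible restrictions of $p$ and $q$ to the root. So two of the conditions,
$\langle p_0,q_0\rangle$ and $\langle p_1,q_1\rangle$, have the same type
$\langle n,t\rangle$ and are such that $p=p_0\cup p_1$ and $q=q_0\cup q_1$ are
functions. Note that $q(\alpha)=t(p(\alpha))$ for all $\alpha\in\dom q$. Define
$r\le p_0,p_1$ by
\[
r(\alpha)=
\begin{cases}
p(\alpha)^\frown 0&\text{if }\alpha\in\dom p_0,\\
p(\alpha)^\frown 1&\text{if }\alpha\in\dom p_1\setminus\dom p_0.
\end{cases}
\]

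Suppose that $\alpha\ne\beta$ and $q(\alpha)=q(\beta)$. If
$p(\alpha)\ne p(\beta)$, then $(*)$ gives
\[
\Delta(r(\alpha),r(\beta))=\Delta(p(\alpha),p(\beta))\equiv i.
\]
If $p(\alpha)=p(\beta)$, then exactly one of $\alpha,\beta$ lies in $\dom p_0$,
because $p_0$ and $p_1$ are both one-to-one. Hence
\[
\Delta(r(\alpha),r(\beta))=n\equiv i.
\]
Thus $r$ forces $q\in Q_i$, and $\langle r,q\rangle$ extends both
$\langle p_0,q_0\rangle$ and $\langle p_1,q_1\rangle$.
\end{proof}

It follows that $Q_i$ is c.c.c.\ in $V^P$: if some $p$ forced
$\langle\dot q_\xi:\xi<\omega_1\rangle$ to be pairwise incompatible, the
conditions $\langle p,\dot q_\xi\rangle$ would contradict the lemma.

Any $q\in Q_i$ can be extended to a new point by giving that point an unused
value. So the union of a $Q_i$-generic filter is a function from all of $\kappa$
to $\omega$, and its fibres split $X$ into countably many $i$-homogeneous sets.
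Now (b) and (c) follow from lemma \ref{lm:parity}(iii) and (iv).

It remains to compute the cardinal functions in $V^P$; recall that $Q_0$ and
$Q_1$ preserve cardinals. A network $\ncal$ of $X$ is still a network in
$V^{P*Q_0}$. There $X$ is the union of countably many discrete subspaces, each of
size at most $|\ncal|$, so $|\ncal|\ge\kappa$. As $X$ is first countable, we get
$\kappa\le\nw(X)\le\w(X)\le\kappa$. A weakly separated subspace $Y$ of $X^\omega$
is still weakly separated in $V^{P*Q_1}$. There $X$ has a countable network by
(c), and hence so has $X^\omega$. Thus $Y$ is countable in $V^{P*Q_1}$, and
therefore in $V^P$.
\end{proof}

If $\kappa^\omega=\kappa$ in $V$, then $2^\omega=\kappa$ in $V^P$. So we also
recover the statement announced in the abstract of \cite{JSS1}: the continuum can
be arbitrarily large while a 0-dimensional space $X$ satisfies
$|X|=\w(X)=\nw(X)=2^\omega$ and $\chi(X)=\RR(X^\omega)=\omega$.

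\end{document}
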